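# A counting proof that the Jordan subgroups of G₂, F₄ and E₈ are globally maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Nebe proved that the rational Jordan subgroups of $G_2$, $F_4$ and $E_8$ lie in a unique maximal compact subgroup at every prime, and determined its type. Their proof enumerates invariant lattices by computer. We give one short proof for all three types, by counting the fixed vectors of an element of order 7, 13 or 31. It shows that the theorem already holds for solvable subgroups of orders 56, 351 and 992.

## 1. Introduction

Let $G$ be the group of type $G_2$, $F_4$ or $E_8$ over $\mathbb Q$ with $G(\mathbb R)$ compact. Let $\mathfrak g$ be its Lie algebra and $n$ its absolute rank. The group $G$ is simply connected and splits over every $\mathbb Q_\ell$ [Gr]. A finite subgroup of $G(\mathbb Q)$ is *globally maximal* if, for every prime $\ell$, it lies in exactly one maximal compact subgroup of $G(\mathbb Q_\ell)$.

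The conjugacy classes, or *types*, of maximal compact subgroups correspond to the nodes of the extended Dynkin diagram. We number the nodes as in [GN]. Type 0 is the hyperspecial type.

```
G2:  0 - 1 ≡> 2        F4:  0 - 1 - 2 => 3 - 4

E8:  0 - 1 - 2 - 3 - 4 - 5 - 6 - 7
                         |
                         8
```

The following table lists the Jordan subgroups $\Gamma\subset G(\mathbb Q)$ of [GN] and fixes the notation $p,r,q,j$.

| $G$ | $\Gamma$ | $p$ | $r$ | $q$ | $j$ | diagram with node $j$ deleted |
|---|---|---|---|---|---|---|
| $G_2$ | $2^3.\mathrm{SL}_3(2)$ | 2 | 3 | 7 | 2 | $A_2$ |
| $F_4$ | $3^3\rtimes\mathrm{SL}_3(3)$ | 3 | 3 | 13 | 2 | $A_2A_2$ |
| $E_8$ | $2^5.\mathrm{SL}_5(2)$ and $2^5.2^{10}.\mathrm{SL}_5(2)$ | 2 | 5 | 31 | 4 | $A_4A_4$ |

**Theorem 1** (Gross–Nebe [GN, Theorems 7, 10, 11]). *Each of these groups $\Gamma$ is globally maximal. The maximal compact subgroup of $G(\mathbb Q_\ell)$ containing it is hyperspecial for $\ell\ne p$, and has type $j$ for $\ell=p$.*

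### Previous proofs

The case $G_2$ is due to Cohen, Nebe and Plesken [CNP], who calculate in the 7-dimensional representation. Gross and Nebe compute the discriminants of the Lie algebras of all maximal parahoric subgroups. They then treat the three cases separately, using MAGMA.

- For $G_2$ they find the 12 classes of invariant lattices. They exclude the hyperspecial type at 2 by the mass formula or by [CNP].
- For $F_4$ they compute the invariant Lie brackets and Lie orders in dimension 52.
- For $E_8$ they construct the bracket starting from 248-dimensional matrices for the Thompson group. They enumerate 383 classes of invariant lattices, and test discriminants and closure under the bracket.

I know of no other proof for $F_4$ or $E_8$. The separate results on classical groups in [GN, §7] are not considered here.

### What is new

We prove the following stronger statement by hand. The proof needs no matrices for $\Gamma$, modular character tables, lattice enumeration, discriminants or mass formula.

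**Theorem 2.** *The conclusions of Theorem 1 hold for every finite subgroup $\Gamma\subset G(\mathbb Q)$ that contains*

1. *a subgroup $A\cong(\mathbb Z/p)^r$ with $\mathfrak g^A=0$, and*
2. *an element $t$ of order $q$ that normalizes $A$ but does not centralize it.*

*Moreover, $t$ alone lies in only one maximal compact subgroup of $G(\mathbb Q_p)$.*

To deduce Theorem 1, let $A$ be the normal subgroup $2^3$, $3^3$ or $2^5$. It is a Jordan subgroup in the original sense of Alekseevskii, so by definition its normalizer in $G(\mathbb C)$ is finite ([Al]; see [El, §1]). Hence $\mathfrak g^A=0$. The group $\Gamma$ induces $\mathrm{SL}_r(p)$ on $A$, with kernel a $p$-group. The prime $q$ divides $|\mathrm{SL}_r(p)|$, and any element of order $q$ in $\Gamma$ serves as $t$.

Section 2 states the standard facts we use, and Section 3 proves Theorem 2. Gross and Nebe also use the computer to realize the Jordan subgroups over $\mathbb Q$. The appendix does this by hand, starting from the complex Jordan subgroups. It is not used in the proof of Theorem 2.

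Studying a finite subgroup through its fixed points in the building is a standard method; see for example [Se]. The first steps of Lemma 5 are Minkowski's classical argument on torsion in congruence subgroups.

## 2. Standard facts

Fix a prime $\ell$. Facts (F1)–(F3) are basic Bruhat–Tits theory for a split, simple, simply connected group [Ti, §§2.3, 3.2, 3.4, 3.5, 3.8].

**(F1)** The group $G(\mathbb Q_\ell)$ acts on its building, a simplicial complex, preserving the types of vertices. The vertices of a simplex have distinct types. The maximal compact subgroups are the vertex stabilizers, and every finite subgroup fixes a vertex. A subgroup that fixes two vertices fixes the geodesic between them, and hence fixes an edge.

**(F2)** The stabilizer of a simplex $F$ is $\mathcal G_F(\mathbb Z_\ell)$, where $\mathcal G_F$ is a smooth affine model of $G$ over $\mathbb Z_\ell$ with connected special fibre. Let $M_F$ be the quotient of that fibre by its unipotent radical. It is a connected reductive $\mathbb F_\ell$-group of rank $n$. Its Dynkin diagram is the extended diagram with the types of the vertices of $F$ deleted. A vertex $x$ has type 0 exactly when $M_x$ is the whole special fibre, that is, when $\dim M_x=\dim G$.

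**(F3)** For a vertex $x$, the preimage in $\mathcal G_x(\mathbb Z_\ell)$ of a proper parabolic $\mathbb F_\ell$-subgroup of $M_x$ fixes an edge at $x$.

We also use the Borel–Tits theorem ([BT, §3], [MT, Theorem 26.5]).

**(F4)** If $M$ is connected reductive over $\mathbb F_\ell$, the normalizer in $M(\mathbb F_\ell)$ of a nontrivial $\ell$-subgroup lies in a proper parabolic $\mathbb F_\ell$-subgroup.

Write $\mathfrak m_F=\operatorname{Lie}M_F$. As a module for the stabilizer of $F$, it is a quotient of the lattice $L_F=\operatorname{Lie}\mathcal G_F\subset\mathfrak g\otimes\mathbb Q_\ell$.

## 3. Proof of Theorem 2

Put $B=A\langle t\rangle$. Since $\Gamma$ fixes some vertex, it suffices to show, for each $\ell$, that $B$ fixes only one vertex and that this vertex has the stated type.

In all three cases,

$$\dim G=nq,\qquad\text{and $p$ has multiplicative order $r$ modulo the prime $q$.}$$

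By the second fact, every nontrivial irreducible $\mathbb F_p\langle t\rangle$-module has dimension $r$. So $A$ and its dual are irreducible, and $\langle t\rangle$ permutes the nontrivial characters of $A$ freely.

### Three lemmas

**Lemma 3.** *Let $V$ be a finite-dimensional representation of $B$ in characteristic different from $p$, with $V^A=0$. Then $\dim V=q\dim V^t$. In particular, $\dim\mathfrak g^t=n$.*

*Proof.* Extend scalars and decompose $V$ into eigenspaces for $A$. These are permuted freely by $\langle t\rangle$, so
$$V=W\oplus tW\oplus\dots\oplus t^{q-1}W$$
for some subspace $W$. The fixed vectors of $t$ are the sums $w+tw+\dots+t^{q-1}w$ with $w\in W$. ∎

**Lemma 4.** *Let $F$ be a simplex in the building of $G(\mathbb Q_\ell)$.*

*(a) If a finite subgroup $S$ of order prime to $\ell$ fixes $F$, then $\dim\mathfrak m_F^S\le\dim\mathfrak g^S$.*

*(b) If $g$ fixes $F$, then $\dim\mathfrak m_F^g\ge n$.*

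*Proof.* (a) Averaging over $S$ shows that $L_F^S\to\mathfrak m_F^S$ is onto. The lattice $L_F^S$ has rank $\dim\mathfrak g^S$.

(b) The inequality defines a closed subset of $M_F$. This subset contains all maximal tori, and their union is dense. ∎

**Lemma 5.** *Let $\mathcal G$ be a smooth affine model of $G$ over $\mathbb Z_p$. Then $A$ is not contained in the kernel of $\mathcal G(\mathbb Z_p)\to\mathcal G(\mathbb F_p)$.*

*Proof.* Suppose it is, and put $L=\operatorname{Lie}\mathcal G$. For each $a\in A$, the operator $(a-1)/p$ preserves $L$, so its eigenvalues are $p$-adically integral. If $p=3$ this is impossible, since $A$ acts nontrivially and $(\zeta-1)/3$ is not integral for a primitive cube root of unity $\zeta$.

If $p=2$, the commuting idempotents $(1\pm a)/2$ preserve $L$. So $L$ is the direct sum of its eigenlattices for the characters $\chi$ of $A$:
$$L=\bigoplus_\chi L_\chi,\qquad [L_\psi,L_\chi]\subset L_{\psi\chi},\qquad L_1=0.$$
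Choose $\chi$ with $L_\chi\neq0$, a vector $v\in L_\chi\setminus2L_\chi$, and $a\in A$ with $\chi(a)=-1$.

The kernel of $\mathcal G(\mathbb Z/4)\to\mathcal G(\mathbb Z/2)$ is the Lie algebra $L/2L$, functorially in $\mathcal G$. Applying the adjoint representation, we find $X\in L$ such that $a$ acts on $L/4L$ as $1+2\operatorname{ad}X$. Since $av=-v$, this gives
$$v\equiv[X,v]\pmod{2L}.$$
But the $\chi$-component of $[X,v]$ is zero, because $L_1=0$. Hence $v\in2L_\chi$, a contradiction. ∎

### Step 1. The primes $\ell\ne p$

Let $x$ be a vertex fixed by $B$. By Lemma 4(a), $\mathfrak m_x^A=0$. Lemmas 3 and 4(b) then give
$$\dim M_x=q\dim\mathfrak m_x^t\ge qn=\dim G.$$
So every vertex fixed by $B$ has type 0. The two ends of an edge have different types, so $B$ fixes no edge. By (F1), it fixes exactly one vertex.

### Step 2. At $p$, the element $t$ fixes exactly one vertex

Let $F$ be a simplex fixed by $t$. Since $q\neq p$ and $\dim\mathfrak g^t=n$, the two parts of Lemma 4 give $\dim\mathfrak m_F^t=n$. The $\mathbb F_p\langle t\rangle$-module $\mathfrak m_F$ is semisimple, and its nontrivial irreducible summands have dimension $r$. So $r$ divides $\dim M_F-n$. In other words,

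$$\text{the number of roots of $M_F$ is divisible by $r$.}\tag{$*$}$$

Here are the root systems at the vertices, with their numbers of roots. Multiples of $r$ are in bold.

| type | $G_2$ ($r=3$) | $F_4$ ($r=3$) | $E_8$ ($r=5$) |
|---|---|---|---|
| 0 | $G_2$: **12** | $F_4$: **48** | $E_8$: **240** |
| 1 | $A_1A_1$: 4 | $A_1C_3$: 20 | $A_1E_7$: 128 |
| 2 | $A_2$: **6** | $A_2A_2$: **12** | $A_2E_6$: 78 |
| 3 | | $A_3A_1$: 14 | $A_3D_5$: 52 |
| 4 | | $B_4$: 32 | $A_4A_4$: **40** |
| 5 | | | $A_5A_2A_1$: 38 |
| 6 | | | $A_7A_1$: 58 |
| 7 | | | $D_8$: 112 |
| 8 | | | $A_8$: 72 |

Thus a vertex fixed by $t$ has type 0 or $j$, and a fixed edge would have one end of each type. Deleting both nodes leaves $A_1$, $A_1A_2$ or $A_3A_4$, with 2, 8 or 32 roots respectively. Each contradicts $(*)$. By (F1), $t$ fixes exactly one vertex $x$, of type 0 or $j$. It is also the unique vertex fixed by $B$.

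### Step 3. The vertex $x$ has type $j$

The image of $A$ in $M_x(\mathbb F_p)$ is a $p$-group normalized by $t$. If it were nontrivial, $t$ would fix an edge by (F4) and (F3), contrary to Step 2. So this image is trivial.

If $x$ had type 0, then $M_x(\mathbb F_p)=\mathcal G_x(\mathbb F_p)$, and this would contradict Lemma 5. Hence $x$ has type $j$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** For $\Gamma=A.\mathrm{SL}_r(p)$, every nontrivial normal subgroup contains $A$. So Lemma 5 also shows that $\Gamma\to\mathcal G_x(\mathbb F_p)$ is injective, as observed for $G_2$ and $E_8$ in [GN, Remarks 8 and 12].

## Appendix. Realizing the Jordan subgroups over ℚ

Let $\mathfrak k$ be the compact real Lie algebra of type $G_2$, $F_4$ or $E_8$. Every finite subgroup of the complex group is conjugate into $\operatorname{Aut}\mathfrak k$. The next proposition therefore places each group of Theorem 1 in the rational points of a $\mathbb Q$-form with compact real points. Such a form is unique by the Hasse principle (see [Gr]).

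The decomposition into Cartan subalgebras used below is well known. It goes back to Thompson [Th] for $E_8$; see [El, §1] for the other cases and further references.

**Proposition 6.** *Let $A$ and $t$ in $\operatorname{Aut}\mathfrak k$ satisfy conditions 1 and 2 of Theorem 2, with $\mathfrak k$ in place of $\mathfrak g$. Then the Lie algebra $\mathfrak k$ has a $\mathbb Q$-form stable under the normalizer of $A$.*

*Proof.* The group $A$ has $(p^r-1)/(p-1)=q$ subgroups $C$ of index $p$, and $\langle t\rangle$ permutes them transitively. Since $\mathfrak k^A=0$, we have $\mathfrak k=\bigoplus_C\mathfrak k^C$, with summands of dimension $n$.

A generator of $A/C$ fixes no nonzero vector of $\mathfrak k^C$. A finite-dimensional Lie algebra with such an automorphism of prime order is nilpotent [Ja]. Being also compact, $\mathfrak k^C$ is abelian, and so it is a Cartan subalgebra.

Put $\delta=\sqrt{-1}$ if $p=2$ and $\delta=\sqrt{-3}$ if $p=3$. Let $E=\mathbb Q(\delta)$, and define
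$$V_C=\{X\in\mathfrak k^C:\text{ all eigenvalues of }\operatorname{ad}X\text{ lie in }E\}.$$
This is $\delta$ times the rational span of the coroots, so it is a $\mathbb Q$-form of $\mathfrak k^C$. The normalizer of $A$ preserves $V=\bigoplus_C V_C$. It remains to show that $[V_C,V_{C'}]\subset V$ for $C\ne C'$.

Let $D$ range over the $p+1$ subgroups of index $p$ containing $C\cap C'$. Then
$$\mathfrak s:=\mathfrak k^{C\cap C'}=\bigoplus_D\mathfrak k^D.$$
Each summand is a Cartan subalgebra of $\mathfrak s$ and so contains its centre. Thus the centre is zero and $\mathfrak s$ is semisimple.

Each $\mathfrak k^D$ is the sum of its intersections with the simple ideals of $\mathfrak s$. So each simple ideal $\mathfrak u$ is the direct sum of its $p+1$ Cartan subalgebras $\mathfrak u\cap\mathfrak k^D$. Its dimension is $p+1$ times its rank, which forces $\mathfrak u\cong\mathfrak{su}_p$. Both $C$ and $C'$ fix nonzero vectors of $\mathfrak u$, so $A=CC'$ preserves $\mathfrak u$.

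The group $A/(C\cap C')\cong(\mathbb Z/p)^2$ acts on $\mathfrak u$ by inner automorphisms, because $\operatorname{Out}(\mathfrak{su}_p)$ has order prime to $p$. Lift two generators to unitary matrices $P,Q$ of order $p$. They do not commute, since $\mathfrak u^A=0$. Hence $PQ=\zeta QP$ for a primitive $p$-th root of unity $\zeta$. In a suitable orthonormal basis, $P=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and $Q$ is the cyclic shift.

In this basis, $\mathfrak u_0=\mathfrak{su}_p\cap \operatorname{Mat}_p(E)$ is an $A$-stable $\mathbb Q$-form of the Lie algebra $\mathfrak u$, and $\mathfrak u_0=\bigoplus_D\mathfrak u_0^D$. An element $X\in\mathfrak u_0^D$ commutes with a nonscalar matrix $P^aQ^b$, which has $p$ distinct eigenvalues in $E$. So the eigenvalues of $X$ lie in $E$. The eigenvalues of $\operatorname{ad}X$ on $\mathfrak k$ are integer combinations of these, so $X\in V_D$.

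We have shown that $\bigoplus_{\mathfrak u}\mathfrak u_0\subset\bigoplus_DV_D$. Both sides are $\mathbb Q$-forms of $\mathfrak s$, so they are equal. The left side is closed under the bracket, and therefore $[V_C,V_{C'}]\subset V$. ∎
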